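\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{\textbf{Blow-up sets of solutions to the porous medium equation with growing initial data}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a closed subset of $\R^n$ is the blow-up set of a non-negative solution of the porous medium equation if and only if its complement is convex. We also obtain sharp bounds for the blow-up rate. For homogeneous initial data, the blow-up set is either the whole space or a half-space, and in the second case the profile is one-dimensional.
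\end{abstract}

\section{Introduction}

This paper is about non-negative solutions of the porous medium equation
\begin{equation}\label{eq:pme}
\begin{split}
u_t&=\Delta u^m\quad\mbox{in }\R^n\times(0,T),\\
u(\cdot,0)&=u_0\ge0,
\end{split}
\end{equation}
where $m>1$ and $n\ge1$. By Aronson--Caffarelli \cite{AC}, B\'enilan--Crandall--Pierre \cite{BCP} and Dahlberg--Kenig \cite{DK}, the problem has a solution exactly when
\[
\ell(u_0):=\limsup_{R\to\infty}R^{-n-\frac2{m-1}}\int_{B_R}u_0<\infty,
\]
and the solution is then unique. Its maximal time of existence $T=T(u_0)$ is comparable to $\ell(u_0)^{1-m}$. So data of critical growth lead to blow-up in finite time. Two explicit examples are
\begin{equation}\label{eq:examples}
\frac{m}{m-1}u^{m-1}=\frac{|x|^2}{(2n(m-1)+4)(T-t)}\qquad\mbox{and}\qquad \frac{m}{m-1}u^{m-1}=\frac{(x_1)_+^2}{2(m+1)(T-t)}.
\end{equation}
The first blows up in the whole space, and the second in a half-space.

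The general theory says that a weighted norm of $u$ becomes infinite at the time $T$, but not where $u$ itself does. The difference between these two kinds of blow-up is discussed, on negatively curved manifolds, by Grillo--Muratori--Punzo \cite{GMP} and Muratori--Punzo \cite[Remark 4.2]{MP}. Blow-up sets have been studied extensively when the blow-up is driven by boundary data or by a source; see Samarskii--Galaktionov--Kurdyumov--Mikhailov \cite{SGKM}. For instance, Cort\'azar--del Pino--Elgueta \cite{CDE} showed that compactly supported solutions of $u_t=\Delta u^m+u^m$ blow up in finite unions of balls.

The work closest to ours is that of Robinson--Rodr\'iguez-Bernal \cite{RR} on the heat equation. They proved that the points where a non-negative solution stays finite at its maximal time form a convex set, and that every closed convex set arises in this way. There the convexity comes from the heat kernel representation, and the examples come from superposition. Neither is available for $m>1$, and to our knowledge the blow-up sets of \eqref{eq:pme} have not been determined. Preservation of convexity by \eqref{eq:pme} for certain growing data was recently proved by Yu \cite{Yu}.

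Our aim is to determine all the blow-up sets of \eqref{eq:pme}, with no assumption on the initial data.

\subsection{The pressure}

Throughout the paper,
\[
\beta=\frac1{m-1},\qquad c_*=2n(m-1)+4,\qquad \gamma=\frac{2n(m-1)}{c_*}\in(0,1).
\]
A \emph{solution} is a continuous non-negative distributional solution of $u_t=\Delta u^m$. Its pressure is $v=\frac m{m-1}u^{m-1}$, and we write $v_j$ for the pressure of $u_j$, and so on. Where it is positive, $v$ satisfies
\begin{equation}\label{eq:pressure}
v_t=(m-1)v\Delta v+|\nabla v|^2 .
\end{equation}
This equation is invariant under translations and under $v\mapsto SR^{-2}v(Rx,St)$ for all $R,S>0$.

\subsection{Known properties of solutions}

The following facts will be used; see also V\'azquez \cite{Vaz}.

\begin{itemize}
\item[(i).] Every solution in a strip $\R^n\times(0,T')$ has an initial trace, which is a Radon measure, and is determined by it. Ordered data give ordered solutions, and larger data have smaller maximal time. Continuous data are attained continuously. If $u_0$ is continuous with compact support, then $u$ is global and bounded, its mass is conserved, and its support is bounded on bounded time intervals. See \cite{AC,BCP,DK}.

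\item[(ii).] A locally uniformly bounded family of solutions is locally uniformly bounded in a H\"older norm (DiBenedetto--Friedman \cite{DF}). Hence a subsequence converges locally uniformly to a solution. Solutions are smooth in their positivity set.

\item[(iii).] Every solution in $\R^n\times(0,T')$ satisfies the Aronson--B\'enilan inequality \cite{AB}, which gives $v_t\ge|\nabla v|^2-\gamma v/t$. Integrating along segments, as in Auchmuty--Bao \cite{AuB}, one obtains
\begin{equation}\label{eq:AB}
v(x,s)\le\Big(\frac ts\Big)^{\gamma}\Big(v(y,t)+\frac{|x-y|^2}{4(t-s)}\Big),\qquad x,y\in\R^n,\quad 0<s<t<T'.
\end{equation}
In particular, $t^\gamma v(x,t)$ is non-decreasing in $t$.
\end{itemize}

\subsection{Main results}

Let $u$ be a solution of \eqref{eq:pme} with maximal time $T<\infty$. By (iii), the limit $u(x,T):=\lim_{t\to T}u(x,t)\in[0,\infty]$ exists for every $x$. Define
\begin{align*}
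K&=\{x:\ u(x,T)<\infty\},\\
\Omega&=\{x:\ u\mbox{ is bounded in }B_r(x)\times(T/2,T)\mbox{ for some }r>0\}.
\end{align*}
The closed set $\Sigma=\R^n\setminus\Omega$ is the \emph{blow-up set} of $u$.

\begin{thm}\label{thm:sets}
Let $m>1$ and $n\ge1$.
\begin{itemize}
\item[(a)] For every solution with finite maximal time, $\Omega=\inter(\conv K)$. If $\Omega\ne\emptyset$, then $\Omega\subset K\subset\overline\Omega$. If $\Omega=\emptyset$, then $K$ lies in a hyperplane.
\item[(b)] For every closed convex set $K_0\subset\R^n$, including $\emptyset$ and $\R^n$, there is a continuous $u_0\ge0$ with $T(u_0)=1$ and $K=K_0$.
\end{itemize}
Consequently, a closed set is the blow-up set of a solution of \eqref{eq:pme} if and only if its complement is convex.
\end{thm}

\begin{thm}\label{thm:rates}
Let $u$ be a solution with finite maximal time $T$. If $K\neq\emptyset$, then
\begin{equation}\label{eq:upper}
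\limsup_{t\to T}\,(T-t)v(x,t)\le\frac14\dist(x,\conv K)^2\quad\mbox{for all }x\in\R^n.
\end{equation}
For every $y\in\Sigma$ and $r>0$,
\begin{equation}\label{eq:lower}
\limsup_{t\to T}\,(T-t)\max_{\overline B_r(y)}v(\cdot,t)\ge\frac{r^2}{c_*}.
\end{equation}
Both constants are optimal.
\end{thm}

Homogeneous data are much more rigid.

\begin{thm}\label{thm:homogeneous}
Let $n\ge2$ and $u_0(x)=|x|^{2\beta}f(x/|x|)$, where $f\in C(\Sn)$ is non-negative and not identically zero. Then either $\Sigma=\R^n$, or there is $e\in\Sn$ such that $\Sigma=\{x\cdot e\ge0\}$ and
\[
(T-t)v(x,t)\to\frac{(x\cdot e)_+^2}{2(m+1)}\quad\mbox{locally uniformly in }\R^n\mbox{ as }t\to T.
\]
\end{thm}

\begin{rem}
The second alternative holds whenever $u_0$ is non-decreasing in all directions of an open cone $\Gamma$. Indeed, this monotonicity is preserved and $u(0,t)=0$, so $u$ vanishes on $-\Gamma$. An example is $u_0=\prod_{i=1}^n(x_i)_+^{2\beta/n}$, which is supported in an orthant.
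\end{rem}

Theorem \ref{thm:sets} (a) is a consequence of the following Harnack type inequality. In contrast with \eqref{eq:AB}, it compares values of the solution at the same time.

\begin{thm}\label{thm:harnack}
For every $\Lambda\ge1$ there is $C=C(n,m,\Lambda)$ with the following property. Let $u$ be a solution in $\R^n\times(0,T')$, and let $E\subset\R^n$ satisfy $B_r(x_0)\subset\conv E\subset\overline B_{\Lambda r}(x_0)$. Then
\[
v(x_0,t)\le C\Big(\sup_Ev(\cdot,t)+\frac{r^2}t\Big)\quad\mbox{for all }0<t<T'.
\]
\end{thm}

The set $E$ may consist of just the $n+1$ vertices of a simplex.

\begin{rem}
In Theorem \ref{thm:time} we also give exact variational formulas for $T(u_0)$ and for the waiting time at a point. Two finer questions are not addressed here. The first is whether $K$ itself is always convex. The second is whether the profile is unique in the first alternative of Theorem \ref{thm:homogeneous}.
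\end{rem}

The proofs rest on the fact that $w=\int u^m\,\ud t$ solves the dual equation $w_t=(\Delta w)^m$ (see Bernis--Hulshof--V\'azquez \cite{BHV}), which is convex in $D^2w$. Rescaling near the time $T$ produces ancient solutions, and we show that $w$ is convex in $x$ for these. The idea of proving convexity of global solutions through second differences goes back to Caffarelli \cite{Caf} for the obstacle problem; see Wu--Yu \cite{WY} for the Alt--Phillips equation. In our case the natural estimate for the second differences is scale invariant, and we gain the missing decay by a martingale argument. For Theorem \ref{thm:homogeneous}, we reduce the equation to the sphere and use its energy, as Jin--Xiong \cite{JX} did for singular solutions of the fast diffusion equation. Our profiles vanish on open sets, so we prove uniqueness of the limit by a maximum principle for directional derivatives instead of the \L ojasiewicz--Simon inequality.

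Section \ref{sec:local} contains two local bounds, and Section \ref{sec:ancient} the convexity of ancient solutions. Theorems \ref{thm:harnack}, \ref{thm:sets} and \ref{thm:rates} are proved in Section \ref{sec:sets}. Section \ref{sec:time} deals with the maximal time, and Section \ref{sec:homogeneous} with Theorem \ref{thm:homogeneous}.

\section{Some local bounds}\label{sec:local}

In this section, $u$ is a solution in a neighborhood of $\overline B_r(y)\times[s,T)$.

\begin{lem}\label{lem:barrier}
Let $k\in C^1([s,T))$ be positive with $k'\ge c_*k^2$. If $v\le k(t)r^2$ in $\overline B_r(y)\times[s,T)$, then
\[
v(y,t)\le\exp\Big(\gamma c_*\int_s^tk\Big)\max_{\overline B_r(y)}v(\cdot,s)\quad\mbox{for }s\le t<T.
\]
\end{lem}

\begin{proof}
For $\delta>0$, let $A'=(\gamma c_*k+\delta)A$ with $A(s)=\max_{\overline B_r(y)}v(\cdot,s)+\delta$, and let $\bar v=A(t)+k(t)|x-y|^2$. Then
\[
\bar v_t-(m-1)\bar v\Delta\bar v-|\nabla\bar v|^2=\delta A+(k'-c_*k^2)|x-y|^2>0,
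\]
and $\bar v>v$ on the parabolic boundary. At a first interior touching point, $v$ would be positive and hence smooth, which contradicts \eqref{eq:pressure}. Thus $v<\bar v$, and we let $\delta\to0$.
\end{proof}

The next lemma is an analogue of the non-degeneracy theorem of Giga--Kohn \cite{GK}.

\begin{lem}\label{lem:eps}
For $\theta\in(0,1)$ there are $\rho,C_0>0$, depending only on $n,m,\theta$, such that if $(T-t)v\le\theta r^2/c_*$ in $\overline B_r(y)\times[s,T)$, then
\[
v\le\frac{C_0r^2}{T-s}\quad\mbox{in }B_{\rho r}(y)\times[s,T).
\]
\end{lem}

\begin{proof}
By scaling we may take $y=0$, $r=1$, $s=-1$ and $T=0$. Let $2\rho=1-\sqrt\theta$. For $|z|\le2\rho$, apply Lemma \ref{lem:barrier} in $B_{\sqrt\theta}(z)$ with $k=1/(c_*|t|)$. This gives $v\le|t|^{-\gamma}$ in $\overline B_{2\rho}\times[-1,0)$.

Next take $k=\rho^{-2}|t|^{-\gamma}$. It satisfies $k'\ge c_*k^2$ for $t\ge s_1:=-(\gamma\rho^2/c_*)^{1/(1-\gamma)}$, and it is integrable because $\gamma<1$. Applying Lemma \ref{lem:barrier} in $B_\rho(z)\times[s_1,0)$ for $|z|\le\rho$, we bound $v$ in $B_\rho\times[s_1,0)$. For $t\le s_1$ the first estimate suffices.
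\end{proof}

\section{Ancient solutions}\label{sec:ancient}

Let $u$ be a solution in $\R^n\times(-\infty,0)$. Sending the initial time to $-\infty$ in \eqref{eq:AB}, we get
\begin{equation}\label{eq:ABancient}
v(x,s)\le v(y,t)+\frac{|x-y|^2}{4(t-s)}\quad\mbox{for }s<t<0.
\end{equation}
In particular, $u$ is non-decreasing in $t$.

\begin{prop}\label{prop:convex}
Let $u$ be a solution in $\R^n\times(-\infty,0)$ with $u(0,t)=0$ for all $t<0$. Then for every $t<0$, the function
\[
w(x,t)=\int_{-\infty}^tu^m(x,s)\,\ud s
\]
is finite, of class $C^2$ and convex in $x$. Consequently, $\{x:u(x,t)=0\}$ is convex.
\end{prop}

\begin{proof}
\emph{Step 1. Bounds for $w$.} By \eqref{eq:ABancient},
\begin{equation}\label{eq:typeI}
v(x,t)\le\frac{|x|^2}{4|t|}.
\end{equation}
Since $m\beta=\beta+1$, it follows that $w$ is continuous and $0\le w\le C|x|^{2\beta+2}|t|^{-\beta}$. Integrating the equation in time gives
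\[
w_t=u^m,\qquad\Delta w=u.
\]
As $u$ is continuous and non-decreasing in $t$, the functions $u$ and $w$ have the same zeros. So the last assertion follows from the convexity of $w$.

By (ii) and the Schauder estimates, $D^2w$ is continuous in $(x,t)$, and $|D^2w(\cdot,-1)|\le C(n,m)$ in $B_1$. The solution $(S/R^2)^\beta u(Rx,St)$ satisfies the same hypothesis as $u$. Therefore
\begin{equation}\label{eq:hessian}
\sup_{B_R}|D^2w(\cdot,t)|\le C\Big(\frac{R^2}{|t|}\Big)^\beta\quad\mbox{for all }R>0,\ t<0.
\end{equation}

Fix $h\in\R^n$, and let
\[
N(x,t)=2w(x,t)-w(x+h,t)-w(x-h,t),\qquad a=mu^{m-1}.
\]
By the convexity of $q\mapsto q^m$ and by \eqref{eq:hessian},
\begin{equation}\label{eq:N}
N_t\le a\Delta N,\qquad |N|\le C_h(1+|x|)^{2\beta}|t|^{-\beta}.
\end{equation}
Also $N\le0$ wherever $u=0$. It remains to prove that $N(x_0,t_0)\le0$ when $u(x_0,t_0)>0$.

\emph{Step 2. A diffusion process.} We refer to \cite{RY} for the stochastic calculus used below. Let $\mathsf B$ be an $n$-dimensional Brownian motion. Since $a$ is smooth and positive in $\{u>0\}$, the equation
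\[
\ud X_s=\sqrt{2a(X_s,t_0-s)}\,\ud\mathsf B_s,\qquad X_0=x_0,
\]
has a unique solution up to the time $\zeta=\lim_k\zeta_k$, where
\[
\zeta_k=\inf\{s:\ |X_s|\ge k\mbox{ or }u(X_s,t_0-s)\le1/k\}\wedge k.
\]
Put $F_s=u^m(X_s,t_0-s)$ for $s<\zeta$, and $F_s=0$ for $s\ge\zeta$. In $\{u>0\}$ we have $(u^m)_t=a\Delta u^m$. So $F_{s\wedge\zeta_k}$ is a bounded martingale, and $\E F_s\le F_0$ by Fatou's lemma. Let
\[
a_s=mF_s^{1/(\beta+1)},\qquad A_s=\int_0^sa_\sigma\,\ud\sigma.
\]
Then $a_s=a(X_s,t_0-s)$ for $s<\zeta$, and Jensen's inequality gives
\begin{equation}\label{eq:moment}
\E(A_s/s)^{\beta+1}\le m^{\beta+1}F_0\quad\mbox{for all }s>0.
\end{equation}
Hence $X_s=x_0+\int_0^s\sqrt{2a_\sigma}\,\ud\mathsf B_\sigma$ is defined and continuous for all $s\ge0$, and is constant after $\zeta$. If $\zeta<\infty$, then $X$ is bounded, and so $u(X_\zeta,t_0-\zeta)=0$. Thus $F$ is a continuous non-negative supermartingale. It follows that $a_s$ converges almost surely to a finite limit $a_\infty$, and that $A_s/s\to a_\infty$.

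We claim that $a_\infty=0$ almost surely. We have $\langle X^i,X^j\rangle_s=2\delta_{ij}A_s$. So, on an extension of the probability space, $X_s=x_0+\widetilde{\mathsf B}_{2A_s}$ for a Brownian motion $\widetilde{\mathsf B}$. By scaling and the zero-one law,
\[
\liminf_{\sigma\to\infty}|\widetilde{\mathsf B}_\sigma|^2/\sigma=0\quad\mbox{almost surely}.
\]
On the event $\{a_\infty>0\}$ we have $\zeta=\infty$ and $A_s\sim a_\infty s$. Therefore $|X_{s_j}|^2/s_j\to0$ along some sequence $s_j\to\infty$. By \eqref{eq:typeI}, $a_{s_j}\le C|X_{s_j}|^2/s_j\to0$, which is a contradiction. The claim follows.

By \eqref{eq:moment}, the family $(A_s/s)^\beta$ is uniformly integrable. Hence
\begin{equation}\label{eq:gain}
\E(A_s/s)^\beta\to0\quad\mbox{as }s\to\infty.
\end{equation}

\emph{Step 3. Conclusion.} By \eqref{eq:N} and It\^o's formula,
\[
N(x_0,t_0)\le\E N(X_{s\wedge\zeta_k},t_0-s\wedge\zeta_k).
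\]
The Burkholder--Davis--Gundy inequality gives $\E\sup_{\sigma\le s}|X_\sigma-x_0|^{2\beta}\le C\,\E A_s^\beta<\infty$. So we may let $k\to\infty$ by dominated convergence. Since $N(X_\zeta,t_0-\zeta)\le0$ when $\zeta\le s$, we obtain from \eqref{eq:N} that
\[
N(x_0,t_0)\le C s^{-\beta}\,\E(1+|X_s|)^{2\beta}\le Cs^{-\beta}+C\,\E(A_s/s)^\beta,
\]
with $C$ independent of $s$. By \eqref{eq:gain}, the right-hand side tends to zero as $s\to\infty$.
\end{proof}

\section{Blow-up sets}\label{sec:sets}

\subsection{Uniform bounds}

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
By scaling we may take $x_0=0$, $r=1$ and $t=1$. Suppose the estimate fails. Then there are solutions $u_j$ and sets $E_j$ with $B_1\subset\conv E_j\subset\overline B_\Lambda$ such that
\[
\frac{v_j(0,1)}{M_j}\to\infty,\qquad\mbox{where }M_j=1+\sup_{E_j}v_j(\cdot,1).
\]
We may assume that $E_j$ is compact. Let $C_0$ be the constant of Lemma \ref{lem:eps} for $\theta=1/2$, and let $\sigma_j=2C_0/v_j(0,1)$. The conclusion of that lemma is false in $\overline B_{1/2}\times[1-\sigma_j,1)$, because it would give $v_j(0,1)\le C_0/\sigma_j=v_j(0,1)/2$. Hence there are $y_j\in\overline B_{1/2}$ and $\tau_j\in(0,\sigma_j]$ with
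\[
\tau_jv_j(y_j,1-\tau_j)\ge\frac1{8c_*}.
\]
Note that $\tau_jM_j\to0$. The functions $V_j(x,t)=\tau_jv_j(x,1+\tau_jt)$ are pressures of solutions, and by \eqref{eq:AB},
\[
V_j(x,t)\le(1+\tau_jt)^{-\gamma}\Big(\tau_jM_j+\frac{\dist(x,E_j)^2}{4|t|}\Big)\quad\mbox{for }-\frac1{\tau_j}<t<0.
\]
Along a subsequence, $E_j$ converges to a compact set $E$ in the Hausdorff distance, and $y_j\to y$. By (ii), we may also assume that $V_j\to V$ locally uniformly in $\R^n\times(-\infty,0)$. Then $V$ is the pressure of an ancient solution, it vanishes on $E\times(-\infty,0)$, and $V(y,-1)>0$.

We apply Proposition \ref{prop:convex} with the origin placed at a point of $E$. It shows that $V(\cdot,-1)=0$ on $\conv E$. But $y\in B_1\subset\conv E$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets} (a)]
Since $\Omega$ is open and contained in $K$, we have $\Omega\subset\inter(\conv K)$. Conversely, let $x\in\inter(\conv K)$. There are a finite set $E\subset K$ and $r>0$ with $B_{2r}(x)\subset\conv E$. By (iii), $v(\cdot,t)\le2^\gamma v(\cdot,T)$ for $T/2<t<T$. Theorem \ref{thm:harnack} therefore gives
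\[
v(z,t)\le C\Big(\max_Ev(\cdot,T)+\frac{r^2}T\Big)\quad\mbox{for }z\in B_r(x),\ T/2<t<T,
\]
with $C$ independent of $z$ and $t$. Hence $x\in\Omega$.

A convex set with non-empty interior lies in the closure of its interior, and one with empty interior lies in a hyperplane. Applied to $\conv K$, this gives the remaining assertions.
\end{proof}

\subsection{Prescribed blow-up sets}

We will add, one at a time, large Barenblatt solutions that start far away and reach a given hyperplane at time $1$. For $e\in\Sn$, $d\in\R$ and $R>0$, let
\[
\Pi_R(x,t)=\frac{R^2\big(\frac{t+1}2\big)^{1-\gamma}-|x-(R+d)e|^2}{c_*(t+1)},\qquad\tau=\frac{c_*}R.
\]
Let $b_R$ be the Barenblatt solution with pressure $(\Pi_R)_+$. Its support increases with $t$. Since $(1-\gamma)c_*=4$, Taylor expansion gives
\begin{equation}\label{eq:wave}
\tau\,\Pi_R(x,1+\tau t)\to x\cdot e-d+t\quad\mbox{locally uniformly in }\R^n\times\R\mbox{ as }R\to\infty.
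\end{equation}

\begin{lem}\label{lem:pulse}
Let $u$ be the solution with continuous compactly supported data $u_0$, and let $u_R$ be the solution with data $u_0+b_R(\cdot,0)$. Then $u_R\ge\max\{u,b_R\}$, and the following hold.
\begin{itemize}
\item[(a)] For all $L,\delta>0$, we have $u_R=u$ in $B_L\times[0,1-\delta]$ when $R$ is large.
\item[(b)] If $E\subset\{x\cdot e<d\}$ is compact, then $v_R\to v$ uniformly in $E\times[0,1]$ as $R\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
The lower bound is the comparison principle. Enlarge $L$ so that $B_L$ contains $E+\overline B_1$ and the support of $u(\cdot,t)$ for all $t\le1$. Let $\Lambda=L+|d|+1$ and $s=1-\Lambda\tau$. By \eqref{eq:wave}, $b_R=0$ in $\overline B_L\times[0,s]$ for large $R$. Then $u+b_R$ is a solution for $t\le s$, and by uniqueness
\begin{equation}\label{eq:disjoint}
u_R=u\quad\mbox{in }\overline B_L\times[0,s].
\end{equation}
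This proves (a).

To prove (b), choose $\eta\in(0,1/2)$ with $x\cdot e-d\le-4\eta$ on $E$. Let $E'=E+\overline B_\eta$ and $V_R(x,t)=\tau v_R(x,1+\tau t)$. We first show that
\begin{equation}\label{eq:small}
\va_R:=\frac1R+\sup_{E'\times[-\Lambda,0]}V_R\to0.
\end{equation}
Fix $\delta\in(0,\eta)$. By \eqref{eq:wave}, $b_R(\cdot,1+\tau\eta)=0$ in $E'+B_\delta$ for large $R$. Moreover, $u_R-b_R\ge0$ has integral $\int u_0$ at every time. So for every $x\in E'$ there is $y\in B_\delta(x)$ with
\[
u_R(y,1+\tau\eta)\le|B_\delta|^{-1}\int u_0,
\]
and hence $V_R(y,\eta)\le C_\delta\tau$. By \eqref{eq:AB}, for large $R$ and $-\Lambda\le t\le0$,
\[
V_R(x,t)\le2\Big(V_R(y,\eta)+\frac{\delta^2}{4\eta}\Big)\le2C_\delta\tau+\frac{\delta^2}{2\eta}.
\]
Letting $R\to\infty$ and then $\delta\to0$, we obtain \eqref{eq:small}.

Now fix $\rho\in(0,\eta)$. For large $R$, the function
\[
k(t)=\Big(\frac{\tau\rho^2}{\va_R}-c_*(t-s)\Big)^{-1}
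\]
is positive on $[s,1]$ and satisfies $k'=c_*k^2$. By \eqref{eq:small}, $v_R\le k(t)\rho^2$ in $E'\times[s,1]$. Lemma \ref{lem:barrier} and \eqref{eq:disjoint} give
\[
v(y,t)\le v_R(y,t)\le\Big(1-\frac{c_*\Lambda\va_R}{\rho^2}\Big)^{-\gamma}\max_{\overline B_\rho(y)}v(\cdot,s)\quad\mbox{for }y\in E,\ s\le t\le1.
\]
Since $v$ is uniformly continuous in $\R^n\times[0,1]$, (b) follows by letting $R\to\infty$ and then $\rho\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets} (b)]
If $K_0\ne\R^n$, let $(e_j,d_j)$, $j\ge1$, be a dense sequence in the set
\[
\{(e,d)\in\Sn\times\R:\ x\cdot e<d\mbox{ for all }x\in K_0\},
\]
chosen so that each of its terms is repeated infinitely often. By the separation theorem,
\begin{equation}\label{eq:separation}
\sup_j\,(x\cdot e_j-d_j)=\dist(x,K_0)\quad\mbox{for }x\notin K_0,
\end{equation}
where the distance to the empty set is $+\infty$. If $K_0=\R^n$, let all $e_j$ be equal to a fixed unit vector $e$, and let $d_j=j+1$. In both cases,
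\[
E_j:=K_0\cap\overline B_j\subset\{x\cdot e_j<d_j\}.
\]

Let $u^{(0)}=0$. Given $u^{(j-1)}$, we obtain $u^{(j)}\ge u^{(j-1)}$ from Lemma \ref{lem:pulse} with $(e,d)=(e_j,d_j)$ and $R=R_j$. We take $R_j$ so large that $\tau_j=c_*/R_j\le j^{-3}$ and
\begin{align}
u^{(j)}&=u^{(j-1)}&&\mbox{in }B_j\times[0,1-\tfrac1{j+1}],\label{eq:ind1}\\
v^{(j)}&\le v^{(j-1)}+2^{-j}&&\mbox{in }E_j\times[0,1],\label{eq:ind2}\\
\tau_jv^{(j)}(x,1+\tau_jt)&\ge x\cdot e_j-d_j+t-\tfrac1j&&\mbox{for }|x|\le j+2,\ -j\le t\le0.\label{eq:ind3}
\end{align}
By \eqref{eq:ind1}, $u=\lim_ju^{(j)}$ is a solution in $\R^n\times(0,1)$ with continuous initial data. By \eqref{eq:ind2}, $u(x,1)<\infty$ for every $x\in K_0$.

Let $x\notin K_0$, and let $\delta>0$ be one of the numbers $x\cdot e_j-d_j$. This value occurs for infinitely many $j$. For these $j$, take $t=-\delta/2$ in \eqref{eq:ind3}. We find that $\limsup_{t\to1}(1-t)v(x,t)\ge\delta^2/4$. By \eqref{eq:separation},
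\begin{equation}\label{eq:sharp}
\limsup_{t\to1}\,(1-t)v(x,t)\ge\frac14\dist(x,K_0)^2>0.
\end{equation}
So $K=K_0$. If $K_0\ne\R^n$, this also shows that the maximal time is $1$.

If $K_0=\R^n$, then \eqref{eq:ind3} gives $v((j+2)e,1)\ge j^3(1-1/j)$. On the other hand, a solution that continues past $t=1$ satisfies $v(x,1)\le C(1+|x|^2)$ by \eqref{eq:AB}. So the maximal time is again $1$.

Finally, every open convex set is the interior of its closure. The last assertion of the theorem therefore follows from (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}]
Let $K\ne\emptyset$ and $\tau_j\to0^+$. By \eqref{eq:AB} and (ii), a subsequence of $\tau_jv(x,T+\tau_jt)$ converges locally uniformly to the pressure $V$ of an ancient solution, and $V=0$ on $K\times(-\infty,0)$. By Proposition \ref{prop:convex}, $V=0$ on $\conv K\times(-\infty,0)$. Then \eqref{eq:ABancient} gives $V(x,-1)\le\frac14\dist(x,\conv K)^2$, which proves \eqref{eq:upper}. By \eqref{eq:sharp}, equality holds at every point for the solutions constructed above.

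If \eqref{eq:lower} fails, then Lemma \ref{lem:eps} shows that $y\in\Omega$. Equality holds for the first solution in \eqref{eq:examples} with $y=0$.
\end{proof}

\section{The maximal time}\label{sec:time}

The bounds for $T(u_0)$ in \cite{AC,BCP} have different constants on the two sides. The exact value can be read off from the dual equation, which is a Bellman equation. This connection between the porous medium equation and optimal martingales appears in Huesmann--Trevisan \cite{HT}.

Let $\mathcal A$ be the set of bounded non-negative processes $(a_s)_{0\le s\le1}$ that are progressively measurable for the filtration of $\mathsf B$. For $x\in\R^n$ and $a\in\mathcal A$, let $X_s=x+\int_0^s\sqrt{2a_\sigma}\,\ud\mathsf B_\sigma$ and
\[
G_x(a)=\E\int_0^1a_su_0(X_s)\,\ud s,\qquad I(a)=c_m\,\E\int_0^1a_s^{\beta+1}\,\ud s,\qquad c_m=\frac{m-1}{m^{\beta+1}}.
\]
The waiting time $t_*(x)\in[0,T]$ is the supremum of those $t\in[0,T)$ for which $\int_0^tu^m(x,s)\,\ud s=0$. For one-dimensional data of special form, it was computed by Aronson--Caffarelli--Kamin \cite{ACK}.

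\begin{thm}\label{thm:time}
Let $u_0\ge0$ be continuous with $\ell(u_0)<\infty$. Then for every $x\in\R^n$,
\[
T(u_0)^{-\beta}=\limsup_{I(a)\to\infty}\frac{G_x(a)}{I(a)},\qquad t_*(x)^{-\beta}=\sup_{I(a)>0}\frac{G_x(a)}{I(a)}.
\]
In particular, $u_0\mapsto T(u_0)^{-\beta}$ is subadditive and homogeneous of degree one.
\end{thm}

\begin{proof}
Let $z(x,t)=\int_0^tu^m(x,s)\,\ud s$. We claim that
\begin{equation}\label{eq:bellman}
\sup_{a\in\mathcal A}\big(G_x(a)-t^{-\beta}I(a)\big)=\begin{cases}z(x,t)&\mbox{if }0<t<T,\\+\infty&\mbox{if }t>T.\end{cases}
\end{equation}

Suppose first that $u_0$ is smooth, positive and constant outside a ball. Then $u$ is global, is bounded away from zero and has bounded derivatives. We have
\[
z_t=(\Delta z+u_0)^m\ge a(\Delta z+u_0)-c_ma^{\beta+1}\quad\mbox{for every }a\ge0,
\]
with equality for $a=mu^{m-1}$. Apply It\^o's formula to $z(X_s,t-s)$ for a bounded control on $[0,t]$. It gives
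\[
z(x,t)\ge\E\int_0^t\big(a_su_0(X_s)-c_ma_s^{\beta+1}\big)\,\ud s,
\]
with equality for the Lipschitz feedback $a_s=mu^{m-1}(X_s,t-s)$. Rescaling $[0,t]$ to $[0,1]$ yields \eqref{eq:bellman}.

Next, let $u_0$ have compact support. We approximate it uniformly from above by a decreasing sequence of data of the previous kind. The solutions converge to $u$ by (i) and (ii). The suprema converge too. Indeed, $G_x\le CI^{1/(\beta+1)}$, so they can be restricted to controls with $I(a)\le C$.

In general, let $u_{0,k}\uparrow u_0$ be continuous with compact support. By monotone convergence, the supremum in \eqref{eq:bellman} equals $\lim_kz_k(x,t)$. For $t<T$ this limit is $z(x,t)$, by (i) and (ii). Suppose it is finite for some $t>T$, and let $T<t'<t$. Since $s^\gamma v_k(x,s)$ is non-decreasing in $s$, the sequence $v_k(x,t')$ is bounded. By \eqref{eq:AB}, $u_k$ is then locally bounded in $\R^n\times(0,t')$. Its limit extends $u$ past $T$, which is impossible. This proves the claim.

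By \eqref{eq:bellman}, $G_x\le t^{-\beta}I+z(x,t)$ for each $t<T$. So the upper limit is at most $T^{-\beta}$, and $G_x\le C(1+I)$. For $t>T$ there are controls with $G_x-t^{-\beta}I\to\infty$. Along them $I\to\infty$, and so the upper limit is at least $t^{-\beta}$. This proves the first formula.

For the second, note that the supremum in \eqref{eq:bellman} is zero for $t<t_*(x)$, and is positive for $t>t_*(x)$, $t\ne T$. The last assertion holds because $G_x$ is linear in $u_0$.
\end{proof}

\section{Homogeneous data}\label{sec:homogeneous}

In this section, $u_0$ is as in Theorem \ref{thm:homogeneous}, and we assume that $\Omega\ne\emptyset$. By uniqueness, $u(\cdot,t)$ is homogeneous of degree $2\beta$. In particular, $u(0,t)=0$. Let
\[
\tau=-\log(T-t),\qquad U(x,\tau)=(T-t)^\beta u(x,t),\qquad g=U^m.
\]
We write $\tau_0=-\log T$, $\kappa=2\beta+2$ and $\lambda_j=j(j+n-2)$. Then $U_\tau=\Delta g-\beta U$, and on the sphere this reads
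\begin{equation}\label{eq:sphere}
U_\tau=\Delta_{\Sn}g+\lambda_\kappa g-\beta U\quad\mbox{on }\Sn\times(\tau_0,\infty).
\end{equation}
For $e\in\Sn$, let $U_e$ be the stationary solution with pressure $(x\cdot e)_+^2/(2(m+1))$.

\subsection{Limit profiles}

\begin{prop}\label{prop:limits}
Every sequence $\tau_j\to\infty$ has a subsequence along which $U(\cdot,\tau_j+\cdot)\to U_e$ locally uniformly in $\R^n\times\R$, for some $e\in\Sn$.
\end{prop}

\begin{proof}
\emph{Step 1. Bounds.} By \eqref{eq:AB} with $y=0$, $U$ is bounded on $\Sn\times[\tau_0,\infty)$. Moreover,
\[
(T-t)\max_{\Sn}v(\cdot,t)\ge1/c_*\quad\mbox{for every }t<T.
\]
Otherwise $v(\cdot,t)\le|x|^2/(c_*(T'-t))$ for some $T'>T$, and $u$ would exist up to the time $T'$ by (i). So, by (ii), a subsequence of $U(\cdot,\tau_j+\cdot)$ converges to some $\bar U\not\equiv0$. This limit vanishes on $\Omega$, and $|t|^{-\beta}\bar U(x,-\log|t|)$ is an ancient solution.

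\emph{Step 2. The limit is stationary.} We use the energy method of Berryman--Holland \cite{BH}, on the sphere as in \cite{JX}. Let
\[
J(U)=\int_{\Sn}\Big(\frac12|\nabla_{\Sn}g|^2-\frac{\lambda_\kappa}2g^2+\frac{\beta m}{m+1}U^{m+1}\Big).
\]
Along smooth positive solutions of \eqref{eq:sphere},
\begin{equation}\label{eq:energy}
\frac{\ud J}{\ud\tau}=-\frac{4m}{(m+1)^2}\int_{\Sn}\big(\pa_\tau U^{\frac{m+1}2}\big)^2.
\end{equation}
Let $f_k$ be smooth positive functions that decrease uniformly to $f$. The corresponding maximal times satisfy
\[
T^{-\beta}\le T_k^{-\beta}\le T^{-\beta}+C\|f_k-f\|_\infty
\]
by Theorem \ref{thm:time}. Define $U_k$ with the same $T$ as $U$. On each bounded $\tau$-interval, $U_k$ is defined for large $k$, is a smooth positive solution of \eqref{eq:sphere}, and converges uniformly to $U$.

Testing \eqref{eq:sphere} with $g_k$ bounds $\int_{\tau_0+1}^{\tau_0+2}\int_{\Sn}|\nabla_{\Sn}g_k|^2$. Since $J$ decreases, this bounds $J(U_k(\cdot,\tau_0+2))$ from above. Also $J(U_k)\ge-C\max_{\Sn}U_k^{2m}$. Integrating \eqref{eq:energy} over bounded intervals and letting $k\to\infty$, we get
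\[
\pa_\tau U^{\frac{m+1}2}\in L^2\big(\Sn\times(\tau_0+2,\infty)\big).
\]
Therefore $\bar U$ does not depend on $\tau$.

\emph{Step 3. The limit is one-dimensional.} The function $\bar g=\bar U^m$ is homogeneous of degree $\kappa$ and solves the Alt--Phillips equation $\Delta\bar g=\beta\bar g^{1/m}$. By Proposition \ref{prop:convex}, it is convex and $C^2$. Its zero set $Z\neq\R^n$ is a convex cone with non-empty interior. Such solutions are known to be one-dimensional (cf.\ \cite{WY}); we include a proof.

By convexity, $\pa_\xi\bar g\ge0$ whenever $-\xi\in Z$. Fix a unit vector $e'$ with $-e'\in\inter Z$, and let $\psi=\pa_{e'}\bar g$. Then $|\nabla\bar g|\le C\psi$. Since $\kappa\bar g=x\cdot\nabla\bar g$, we have $\psi>0$ in $D=\Sn\setminus Z$, while $\psi=0$ on $Z$. The set $D$ is connected, because $e'\in D$ and $\theta+se'\notin Z$ for all $\theta\in D$ and $s\ge0$.

Every derivative $\varphi=\pa_\xi\bar g$ solves
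\[
\Delta_{\Sn}\varphi+\Big(\lambda_{\kappa-1}-\frac\beta m\bar g^{\frac1m-1}\Big)\varphi=0\quad\mbox{in }D.
\]
So $h=\varphi/\psi$ is bounded and satisfies $\mathrm{div}_{\Sn}(\psi^2\nabla_{\Sn}h)=0$ in $D$. As in Berestycki--Caffarelli--Nirenberg \cite{BCN}, we test this with $h\chi^2$, taking $\chi=\min\{1,(\psi/\delta-1)_+\}$. This gives
\[
\int_D\psi^2\chi^2|\nabla_{\Sn}h|^2\le4\int_Dh^2\psi^2|\nabla_{\Sn}\chi|^2\le C\int_{\{\delta<\psi<2\delta\}}|\nabla_{\Sn}\psi|^2\to0\quad\mbox{as }\delta\to0.
\]
Hence $h$ is constant, and $\nabla\bar g$ is a non-negative multiple of a fixed unit vector $e$. By homogeneity, $\bar g=c(x\cdot e)_+^\kappa$ with $c>0$. The equation determines $c$, and so $\bar U=U_e$.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{thm:homogeneous}]
For large $\tau$, let $e(\tau)$ be the unit vector in the direction of $\int_{\Sn}\theta\,U(\theta,\tau)\,\ud\theta$. By Proposition \ref{prop:limits}, $e(\tau)$ is well defined and continuous, and $U(\cdot,\tau)-U_{e(\tau)}\to0$ uniformly on $\Sn$. We have to show that $e(\tau)$ converges.

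\emph{Step 1. A potential.} Let $\tilde f$ be the $L^2$ projection of $f$ onto the kernel of $\Delta_{\Sn}+\lambda_\kappa$. It is smooth, and it may be zero. Let $\phi\in C^1(\Sn)$ be a weak solution of $(\Delta_{\Sn}+\lambda_\kappa)\phi=f-\tilde f$. Put $\tilde u_0=|x|^{2\beta}\tilde f(x/|x|)$ and
\[
W(x,\tau)=(T-t)^\beta\Big(|x|^\kappa\phi\Big(\frac x{|x|}\Big)+\int_0^tu^m(x,s)\,\ud s\Big).
\]
Then $W$ is homogeneous of degree $\kappa$, and
\begin{equation}\label{eq:W}
W_\tau=g-\beta W,\qquad\Delta W=U-e^{-\beta\tau}\tilde u_0\quad\mbox{for }x\ne0.
\end{equation}
In particular, $W$ is smooth where $U>0$. The first equation and Proposition \ref{prop:limits} show that $W-U_{e(\tau)}^m/\beta\to0$ uniformly on $\Sn$. By the second equation and elliptic estimates, the gradients converge as well. Let $\alpha=mU^{m-1}$. Then there are constants $c_1,c_2>0$ and a non-increasing function $\omega(\tau)\to0$ such that
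\begin{equation}\label{eq:close}
\big|\nabla W-c_1(\theta\cdot e(\tau))_+^{\kappa-1}e(\tau)\big|+\big|\alpha-c_2(\theta\cdot e(\tau))_+^2\big|\le\omega(\tau)\quad\mbox{for }\theta\in\Sn.
\end{equation}

For a unit vector $\xi$, let $P^\xi$ be the restriction of $\pa_\xi W$ to $\Sn$. Define
\[
\mathcal L=\pa_\tau-\alpha(\Delta_{\Sn}+\lambda_{\kappa-1})+\beta.
\]
Differentiating \eqref{eq:W}, we find $\mathcal LP^\xi=e^{-\beta\tau}\alpha\,\pa_\xi\tilde u_0$ where $U>0$. At a point where $U=0$, the non-negative $C^1$ function $\int_0^tu^m\,\ud s$ vanishes by (iii), and so does its gradient. Hence there is a constant $C_1$ such that
\begin{equation}\label{eq:P}
|\mathcal LP^\xi|\le C_1e^{-\beta\tau}\ \mbox{ where }U>0,\qquad |P^\xi|\le C_1e^{-\beta\tau}\ \mbox{ where }U=0.
\end{equation}

\emph{Step 2. A maximum principle.} Fix $M$ so large that
\[
\tfrac12Mc_1s^{\kappa-1}-\lambda_{\kappa-1}c_2s^2\ge-\beta/8\quad\mbox{for }0\le s\le1.
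\]
Let $0<\delta<\beta/(2M)$. Choose $\tau_1$ so large that
\[
\omega(\tau_1)<\delta,\qquad(M+\lambda_{\kappa-1})\omega(\tau_1)\le\frac\beta8,\qquad2C_1e^{-\beta\tau_1}<\delta\min\Big\{1,\frac\beta4\Big\}.
\]
Let $e_0=e(\tau_1)$, and let $[\tau_1,\tau_2)$ be the maximal interval on which $e(\tau)\cdot e_0>1/2$. By \eqref{eq:close},
\begin{equation}\label{eq:coercive}
MP^{e_0}-\lambda_{\kappa-1}\alpha\ge-\beta/4\quad\mbox{on }\Sn\times[\tau_1,\tau_2).
\end{equation}
For a unit vector $\xi\perp e_0$, consider
\[
Q=P^\xi+\mu(\tau)P^{e_0}+\eta(\tau),\qquad\eta(\tau)=\delta e^{-\beta(\tau-\tau_1)/2},\qquad\mu(\tau)=M\int_{\tau_1}^\tau\eta.
\]
We have $0\le\mu\le2M\delta/\beta<1$ and $2C_1e^{-\beta\tau}<\eta\min\{1,\beta/4\}$ for $\tau\geq\tau_1$.

By \eqref{eq:close}, $Q>0$ at $\tau=\tau_1$. By \eqref{eq:P}, $Q>0$ where $U=0$. Where $U>0$, \eqref{eq:P} and \eqref{eq:coercive} give
\[
\mathcal LQ\ge\eta\Big(MP^{e_0}+\frac\beta2-\lambda_{\kappa-1}\alpha\Big)-2C_1e^{-\beta\tau}>0.
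\]
At a first zero of $Q$ we would have $U>0$ and $\mathcal LQ\le0$. Therefore $Q>0$ on $\Sn\times[\tau_1,\tau_2)$.

\emph{Step 3. Conclusion.} Evaluating $Q$ at $\theta=e(\tau)$ and using \eqref{eq:close}, we obtain
\[
0<c_1\,\xi\cdot e(\tau)+c_1\mu+3\delta.
\]
This holds for every unit vector $\xi\perp e_0$. So the component of $e(\tau)$ orthogonal to $e_0$ has length at most $C\delta$, with $C$ independent of $\delta$. If $\delta$ is small, it follows by continuity that $\tau_2=\infty$, and that $|e(\tau)-e_0|\le2C\delta$ for all $\tau\ge\tau_1$. Since $\delta$ is arbitrary, $e(\tau)$ converges to some $e\in\Sn$.

This proves the convergence of $(T-t)v$. In particular, $u(x,T)=\infty$ if $x\cdot e>0$. If $x\cdot e<0$, then $(T-t)v\to0$ uniformly in a ball around $x$, and so $x\in\Omega$ by Lemma \ref{lem:eps}. As $\Sigma$ is closed, $\Sigma=\{x\cdot e\ge0\}$.
\end{proof}

\end{document}
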